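\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lie}{\pounds}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hW}{\widehat W}

\begin{document}

\title[Gauge transformations as the source of Hamiltonization]{Gauge transformations as the source of Hamiltonization of nonholonomic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard way to Hamiltonize a nonholonomic system with symmetry is to modify its bracket by a 3-form and a conformal factor. We prove that this method is complete for analytic systems with a simply connected shape space of dimension at least two. Suppose that, for one generic invariant potential, the energy generates the reduced motion near an equilibrium through some Poisson bracket and some time change that depend on the velocities in closed form. Then the standard method succeeds, globally and for every potential. For rolling problems the Hamiltonian and the domain may be arbitrary, and Hamiltonization is equivalent to the existence of a gauge momentum and an invariant measure. The proofs rest on a theorem about tensor invariants of arbitrary type.
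\end{abstract}

\maketitle

\section{Introduction}

The equations of a nonholonomic system sometimes become Hamiltonian after reduction by a symmetry group and a change of time. The problem of deciding when this happens goes back to Chaplygin \cite{Chap} and is known as the \emph{Hamiltonization problem}.

The geometric approach to it has two steps. One first modifies the nonholonomic bracket $\Pi_{nh}$ by an invariant 3-form $\Lambda$. Garc\'ia-Naranjo and Montaldi \cite{GM} showed how to choose $\Lambda$ so that the invariant gauge momenta are Casimirs of the resulting reduced bracket $\Pi_{nh}^\Lambda$. One then looks for a positive function $\nu$ of the shape variables that restores the Jacobi identity. The method succeeds when
\begin{equation}\tag{G}\label{G}
\nu\,\Pi_{nh}^\Lambda \text{ is a Poisson structure for some $\Lambda$ and some $\nu>0$.}
\end{equation}
This condition does not involve the potential energy. It holds, for instance, for the Chaplygin sphere \cite{BM01,GM}.

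If \eqref{G} fails, nothing follows directly. The system might be Hamiltonian for a bracket that is nonlinear in the velocities, depends on the potential, or has singularities. The time change might depend on the velocities, and the Hamiltonian might differ from the energy. Brackets outside the scope of \eqref{G} have indeed been found for particular systems and potentials \cite{BBM16,Tsiganov}. So it is natural to ask whether gauge momenta and 3-forms explain Hamiltonization, or are only one way of obtaining it.

\subsection*{Contributions}
We answer this question for generic invariant potentials and for brackets and time changes in \emph{closed form}. The latter may be arbitrary smooth functions of the shape variables. Their dependence on the velocities may involve rational and algebraic functions, exponentials, logarithms, elliptic functions, and more generally solutions of polynomial differential equations (Definition~\ref{D:closed}). We consider analytic systems with a free and proper symmetry satisfying the usual dimension assumption. The shape space has dimension at least two and, for the global conclusions, is simply connected.

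Our main result, Theorem~\ref{T:main}, is that \emph{a closed form Hamiltonization for a single generic potential, defined near one nondegenerate equilibrium and having the energy as Hamiltonian, implies \eqref{G} on the whole phase space}. There is no restriction on the group, on the rank of the bracket, or on the momentum equation.

More is true if at most one symmetry direction is compatible with the constraints. This covers all Chaplygin systems, a body rolling on a plane, and a ball rolling on a surface. Except in a trivial decoupled case, a closed form Hamiltonization on \emph{any} open set, with \emph{any} Hamiltonian, implies \eqref{G}. Transversally to the flow, its bracket is then $\nu\Pi_{nh}^\Lambda$ times a first integral. For rolling problems with three degrees of freedom we obtain a converse to the construction of \cite{GM}: a closed form Hamiltonization exists if and only if there is a gauge momentum and a basic invariant measure (Corollary~\ref{C:momenta}).

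With two or more admissible symmetry directions, singular Hamiltonizations of another kind can occur. We show that they all lead to a bracket of minimal coupling type, provided the momenta can be recovered from the motion of the shape (Theorem~\ref{T:coupling}). We also give an example with no invariant gauge momenta, in which a momentum plays the role of Nos\'e's thermostat variable.

All of this derives from Theorem~\ref{T:local}, which applies to tensor invariants of every type. It says that a closed form invariant for a generic potential survives, to first order, every change of the potential, and that its variation at a point depends only on the change of the potential and of the force at that point.

\subsection*{Previous work}
Criteria for Hamiltonization have been given for prescribed classes of brackets. Conditions for a reducing multiplier appear in \cite{BM05,FMB}. Garc\'ia-Naranjo and Marrero \cite{GMa} characterised the Chaplygin systems for which \eqref{G} holds with $\Lambda=0$. Gauge transformations were developed in \cite{BG,GM,BY}, taking the first integrals as given. Obstructions to Hamiltonization near invariant manifolds are discussed in \cite{BBM11}.

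Fass\`o, Giacobbe and Sansonetto \cite{FGS} proved that the linear first integrals which persist for all invariant potentials are gauge momenta. Our results are in the same spirit, but concern Poisson structures, and persistence is a conclusion rather than a hypothesis. The use of generic jets to constrain an overdetermined system of finite type is familiar from the work of Kruglikov and Matveev \cite{KM} on polynomial integrals of geodesic flows. Our notion of closed form is that of a Noetherian function \cite{GK}, with smooth parameters.

\subsection*{Outline}
Section~\ref{S:prelim} fixes the notation and hypotheses. Section~\ref{S:local} treats general tensor invariants, using a lemma proved in the Appendix. In Section~\ref{S:universal} we pass from a bracket for one potential to a formal bracket for all potentials. Section~\ref{S:main} contains the main theorem and a discussion of its hypotheses. Sections~\ref{S:rolling} and~\ref{S:sleighs} treat examples.

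\section{Preliminaries}\label{S:prelim}

\subsection{The reduced equations}
A Lie group $G$ acts freely and properly on the configuration space $Q$, preserving the kinetic energy metric and the constraint distribution $D$. We assume throughout that these data are real analytic, that $D_q+\mathfrak g\cdot q=T_qQ$ for all $q$ (the dimension assumption of \cite{BKMM}), and that the shape space $M=Q/G$ is connected, of dimension $m\geq2$. Let $\ell$ be the rank of $\mathcal S_q=D_q\cap\mathfrak g\cdot q$. The reduced phase space $D^*/G$ is a vector bundle of rank $m+\ell$ over $M$. The potential $V$ is a smooth function on $M$, and the letters $f,\varphi$ always denote smooth functions on $M$.

We use local coordinates $(q,w)=(q^i,u^i,k_a)$ on $D^*/G$. Here the $q^i$ are coordinates on $M$, $u^i=\dot q^i$, and the $k_a$ are the momenta of an equivariant orthonormal frame of $\mathcal S$. The energy and the reduced vector field are
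\[
H=T+V,\qquad T=\tfrac12 g_{ij}u^iu^j+\tfrac12|k|^2,\qquad X=S+X_V,
\]
where $g$ is a Riemannian metric on $M$. The field $S$ describes the motion without potential. Its $q$-components are the $u^i$ and its $w$-components are quadratic forms in $w$. For a covector $\xi$ on $M$ we put
\[
X_\xi=-g^{ij}\xi_j\,\partial_{u^i},\qquad X_f=X_{df}.
\]
With $\dot f=df(u)$, we have $X_f(H)=-\dot f$ and $X_f(\dot\varphi)=-g(df,d\varphi)$. The momentum equation reads
\begin{equation}\label{E:B}
\dot k_a=B_a(u,u)+(\text{terms containing }k).
\end{equation}

For a bivector $P$ with bracket $\{\cdot,\cdot\}$ we write $P^\sharp dF=\{\cdot,F\}=-\iota_{dF}P$. Thus $(Y\wedge Z)^\sharp\alpha=\alpha(Z)Y-\alpha(Y)Z$. For any multivector field $W$,
\begin{equation}\label{E:scale}
\Lie_{NY}W=N\Lie_YW-Y\wedge\iota_{dN}W .
\end{equation}
We call $W$ \emph{vertical} if $\iota_{df}W=0$ for all $f$.

\subsection{Gauge transformations and Hamiltonization}
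A bivector is \emph{linear} if it is homogeneous of degree $-1$ under dilation of the fibres. The reduced nonholonomic bracket $\Pi_{nh}$ is linear, and $\Pi_{nh}^\sharp df=X_f$, $\Pi_{nh}^\sharp dT=S$. In terms of the momenta $\pi_\alpha$ of an equivariant orthonormal frame of $D$, its gauge transformation by an invariant section $\Lambda$ of $\wedge^3D^*$ is \cite[Section 3]{GM}
\[
\Pi_{nh}^\Lambda=\Pi_{nh}+\tfrac12\Lambda_{\alpha\beta\gamma}\pi_\gamma\,\partial_{\pi_\alpha}\wedge\partial_{\pi_\beta}.
\]
Conversely, every linear $P$ with $P^\sharp df=X_f$ and $P^\sharp dT=S$ is some $\Pi_{nh}^\Lambda$. The first condition gives the displayed form, with coefficients skew in $\alpha,\beta$, and the second makes them skew in $\beta,\gamma$.

\begin{definition}
A \emph{Hamiltonization} on a nonempty open set $\U\subset D^*/G$ consists of a Poisson structure $\Pi$, a function $F$ and a nowhere vanishing function $N$, all smooth on $\U$, such that $\Pi^\sharp dF=NX$.
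\end{definition}

Under \eqref{G}, the triple $(\nu\Pi_{nh}^\Lambda,H,\nu)$ is a global Hamiltonization for every $V$.

\subsection{Closed form, generic potentials and observability}

\begin{definition}\label{D:closed}
A smooth function on $\U$ is in \emph{closed form} if, near each point of a dense open subset of $\U$, it belongs to a finite list $y=(y_1,\dots,y_s)$ of smooth functions satisfying
\begin{equation}\label{E:chain}
\partial y/\partial w^\alpha=R_\alpha(y),\qquad \alpha=1,\dots,m+\ell,
\end{equation}
where the $R_\alpha$ are polynomial maps with rational coefficients. A tensor field is in closed form if its components are. A Hamiltonization is in closed form if $\Pi$ and $N$ are.
\end{definition}

The $w^\alpha$ and any smooth functions of $q$ may be put on the list. Hence the definition does not depend on the chart, and requiring rational coefficients is no restriction. By enlarging the list one sees that the class is stable under sums, products, quotients and all partial derivatives. It is also stable under composition with solutions of polynomial systems of ODEs, such as $\exp$, $\log$ and roots.

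Fix a countable atlas of analytic coordinates as above. For a point $q_0$ with rational coordinates in one of the charts, let $\mathbb F(q_0)\subset\R$ be the countable field generated by the Taylor coefficients at $q_0$ of $g$ and of the coefficients of $S$.

\begin{definition}
The potential $V$ is \emph{generic} if, at each such $q_0$, its Taylor coefficients of positive order are algebraically independent over $\mathbb F(q_0)$.
\end{definition}

This is a countable collection of open and dense conditions. Generic potentials therefore form a residual subset of $C^\infty(M)$.

\begin{definition}
The \emph{observables} are the functions obtained from functions on $M$ by repeatedly applying $S$ and the fields $X_f$. The system is \emph{observable} if their differentials span the cotangent spaces of $D^*/G$ on a dense set.
\end{definition}

The $q^i$, the $u^i$ and the accelerations $S(u^i)$ are observables. So a system with $\ell=0$ is observable. By analyticity, so is a system with $\ell=1$, unless the accelerations are independent of $k$. In that case $k\,S(k)=-S(\frac12g_{ij}u^iu^j)$ is independent of $k$, and hence zero. Thus \emph{an unobservable system with $\ell=1$ has $\dot k=0$, and $k$ decouples completely}.

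\section{Tensor invariants depend locally on the potential}\label{S:local}

We consider differential operators $\mathcal Df=\sum_{|I|\le r}(\partial^If)\,D_I$, where the $D_I$ are smooth tensor fields on $\U$. The $r$-th symbol of $\mathcal D$ is $\sigma(x,\xi)=\sum_{|I|=r}\xi^ID_I(x)$. The $(r+1)$-th symbol of $\Lie_X\circ\mathcal D$ is $\xi(u)\,\sigma$. In particular, $\Lie_X\circ\mathcal D=0$ implies $\mathcal D=0$.

\begin{lemma}\label{L:symbol}
Let $V$ be generic, let $\tau$ be a closed form tensor field with $\Lie_X\tau=0$, and let $\mathcal Q$ be an operator of order at most one. If
\[
\mathcal Df=\Lie_{X_f}\tau+\Lie_X(\mathcal Qf)
\]
has order at most $r$, then its $r$-th symbol vanishes whenever $\xi\neq0$ and $\xi(u)=0$.
\end{lemma}

The proof is in the Appendix. Genericity and closed form enter our arguments only through this lemma.

\begin{theorem}\label{T:local}
Let $V$ be generic and let $\tau$ be a closed form tensor field of any type on $\U$, with $\Lie_X\tau=0$. There are unique smooth tensor fields $\delta\tau$ and $\tau^1(\xi)$, the latter linear in $\xi$, such that
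\begin{equation}\label{E:local}
\Lie_{X_f}\tau+\Lie_X\big(f\,\delta\tau+\tau^1(df)\big)=0\qquad\text{for all }f .
\end{equation}
They are in closed form.
\end{theorem}

In other words, $\tau+\varepsilon(f\,\delta\tau+\tau^1(df))$ is an invariant for the potential $V+\varepsilon f$, to first order in $\varepsilon$.

\begin{proof}
Uniqueness was noted above, so we may work in one chart. Start with $\mathcal Q=0$ and $r=2$, and let $\sigma$ be the $r$-th symbol of $\mathcal D$. By Lemma~\ref{L:symbol}, $\sigma/\xi(u)$ is a polynomial in $\xi$ at the points where $u\ne0$. For each fixed $\xi\neq0$ it extends smoothly to all points, by Hadamard's lemma. By interpolation its coefficients are smooth, and they are in closed form. Subtracting from $\mathcal Q$ the operator with these coefficients lowers the order of $\mathcal D$ to $r-1$.

After two such steps $\mathcal D$ has order zero. Its symbol is then independent of $\xi$. Since $m\geq2$, at every point there is a $\xi\ne0$ with $\xi(u)=0$, so $\mathcal D=0$ by the lemma.
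\end{proof}

Taking $f=1$ shows that $\delta\tau$ is again invariant. By uniqueness, $\delta$ obeys the Leibniz rule for tensor products and commutes with contractions. Moreover,
\begin{equation}\label{E:delta}
\delta X=0,\qquad \delta(dH)=0,
\end{equation}
because $\Lie_{X_f}X+\Lie_XX_f=0$ and $\Lie_{X_f}dH+\Lie_Xdf=0$.

\section{From one potential to all potentials}\label{S:universal}

In this section $V$ is generic. A \emph{transverse invariant} of degree $p\in\{1,2\}$ is a closed form $(p+1)$-vector field $W$ with $\Lie_XW=0$ and $X\wedge W=0$. By \eqref{E:delta}, $\delta W$ is then also a transverse invariant.

If $(\Pi,F,N)$ is a closed form Hamiltonization, then $\Lie_{NX}\Pi=0$. By \eqref{E:scale}, $X\wedge\Pi$ is a transverse invariant of degree 2. Working with it eliminates $F$ and $N$ from the problem.

\subsection{A normal form for transverse invariants}

\begin{lemma}\label{L:lift}
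A transverse invariant can be written uniquely as $W=X\wedge\hW$, where $\hW$ is a smooth $p$-vector field such that
\begin{enumerate}
\item if $p=1$, then $\hW$ is vertical;
\item if $p=2$, then $\hW^\sharp df=c\,X_f$ for a function $c$ and all $f$.
\end{enumerate}
The field $\hW$ is in closed form, and
\begin{equation}\label{E:lift}
X\wedge\Lie_X\hW=0,\qquad X\wedge\Lie_{X_f}\hW+X_f\wedge\Lie_X\hW+\dot f\,\delta W=0 .
\end{equation}
\end{lemma}

We call $c$ the \emph{factor} of $W$.

\begin{proof}
By \eqref{E:scale}, the second order terms in \eqref{E:local} give
\begin{equation}\label{E:symb}
X_\xi\wedge\iota_\xi W=\xi(u)\,W^1(\xi).
\end{equation}
We first work where $u\neq0$. Choose a covector $\eta$ on $M$ with $\eta(u)=1$ and put $A=\iota_\eta W$. Then $W=X\wedge A$ and $\iota_\eta A=0$. For $\xi(u)=0$, equation \eqref{E:symb} becomes $X_\xi\wedge X\wedge\iota_\xi A=0$.

If $p=1$, this says that $A$ is vertical, and we take $\hW=A$. If $p=2$, it says that $A^\sharp\xi$ is a combination of $X$ and $X_\xi$. Applying $\eta$ shows that $X$ does not occur. By linearity in $\xi$, there is one number $c$ with $A^\sharp\xi=cX_\xi$ whenever $\xi(u)=0$. We take $\hW=A+c\,X_\eta\wedge X$.

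Uniqueness is clear for $p=1$. For $p=2$, suppose $(X\wedge Y)^\sharp\xi=\xi(Y)X-\xi(u)Y$ equals $c'X_\xi$ for all $\xi$. Taking $\xi(u)=0$ gives $c'=0$, and then $\xi=\eta$ gives $X\wedge Y=0$.

Substituting $W=X\wedge\hW$ in \eqref{E:symb} gives $W^1(\xi)=X_\xi\wedge\hW$. So each $\partial_{u^i}\wedge\hW$ extends smoothly across $u=0$. Hence all components of $\hW$ extend, except possibly the coefficient $\lambda$ of $\partial_{u^1}\wedge\partial_{u^2}$ when $m=p=2$. In that case the smoothness of $W$ shows that $a=u^1\lambda$ and $b=u^2\lambda$ extend. Since $u^2a=u^1b$, the function $a$ vanishes on $u^1=0$, and so $\lambda$ extends too.

Finally, \eqref{E:lift} follows from $\Lie_XW=0$ and \eqref{E:local}, using $W^1(df)=X_f\wedge\hW$.
\end{proof}

Where $u\ne0$ we may write $\Lie_X\hW=X\wedge Z$. For $p=2$, evaluating on $df$ gives
\[
[X,cX_f]-\hW^\sharp d\dot f=Z(f)X-\dot fZ .
\]
Applied to $\varphi$, both terms on the left equal $c\,g(df,d\varphi)$. Hence $Z(f)\dot\varphi=\dot fZ(\varphi)$, and after subtracting a multiple of $X$ we may take $Z$ vertical. Then
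\begin{equation}\label{E:Z}
\hW^\sharp d\dot f=[X,cX_f]+\dot fZ .
\end{equation}

\begin{lemma}\label{L:vanish}
In an observable system, every transverse invariant of degree 1 vanishes. So does every transverse invariant of degree 2 whose factor is zero.
\end{lemma}

\begin{proof}
In both cases $Y_0=\hW$ is vertical. Put $Y_j=\widehat{\delta^jW}$ and work where $u\neq0$. We have
\begin{equation}\label{E:YZ}
\iota_{d\dot f}Y_0=-\dot fZ .
\end{equation}
For $p=2$ this is \eqref{E:Z}, and for $p=1$ it follows by applying $[X,Y_0]=ZX$ to $f$. Contracting again shows that $\iota_{d\dot f}Z=0$ wherever $df\neq0$.

By \eqref{E:lift}, $X\wedge(\Lie_{X_f}Y_0-X_f\wedge Z)=-\dot f\,\delta W$, and the expression in brackets is vertical. The uniqueness in Lemma~\ref{L:lift} implies that $Y_1$ is vertical and that
\[
\Lie_{X_f}Y_0=X_f\wedge Z-\dot f\,Y_1 .
\]
Given a point, choose $f$ with $\dot f=0$ and $df\neq0$ there, and contract this equation with $d\dot f$. Since $X_f(\dot f)=-|df|^2$ is a function on $M$, equation \eqref{E:YZ} gives $|df|^2Z=-|df|^2Z$ at that point. So $Z=0$.

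The same argument applies to each $\delta^jW$ in turn. Thus every $Y_j$ is vertical, $\Lie_XY_j=0$, and $\Lie_{X_f}Y_j=-\dot fY_{j+1}$. Consider the functions $O$ such that $\iota_{dO}Y_j=0$ for all $j$. They include the functions on $M$, and they are stable under $X$ and every $X_f$, hence under $S$. So they include all observables, and $Y_0=0$.
\end{proof}

\subsection{A bracket that is independent of the potential}
We need two facts about the Schouten bracket. Suppose that the vector field $Y$ has an invertible component and that the bivector $A$ satisfies $Y\wedge\Lie_YA=0$. The Leibniz rule gives $Y\wedge[A,Y\wedge Z]=0$ for every $Z$. Since $\Lie_YA$ has the form $Y\wedge Z$, it follows that
\begin{equation}\label{E:schouten}
\Lie_Y\big(Y\wedge[A,A]\big)=0,\qquad\text{and}\qquad Y\wedge[A,A]\text{ depends only on }Y\wedge A .
\end{equation}
These identities are algebraic, so they also hold for formal power series, and modulo $\varepsilon^2$ when $Y$ depends on a parameter $\varepsilon$. In each application we invert the component $u^1$.

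\begin{theorem}\label{T:coupling}
Let $(\Pi,F,N)$ be a closed form Hamiltonization on $\U$ for a generic potential. Suppose that $F=H$ or that the system is observable. Let $W=X\wedge\Pi$ have factor $c$.
\begin{enumerate}
\item We have $\hW^\sharp dH=cX$. If the system is observable, then $c\neq0$ on a dense subset of $\U$.
\item At each point $x_0$ with $c(x_0)\neq0$ there exist a formal Poisson structure $P$ and an invertible formal series $\kappa(q,k)$ such that
\begin{equation}\label{E:P}
P^\sharp dT=\kappa S,\qquad P^\sharp df=\kappa X_f\quad\text{for all }f .
\end{equation}
\item In the coordinates $q^i$, $p_i=g_{ij}u^j/\kappa$, $k_a$, the brackets of $P$ satisfy
\[
\{q^i,q^j\}=\{q^i,k_a\}=0,\qquad\{q^i,p_j\}=\delta^i_j,
\]
and $\{p_i,p_j\}$, $\{k_a,p_i\}$, $\{k_a,k_b\}$ depend only on $q$ and $k$.
\end{enumerate}
\end{theorem}

By \eqref{E:P}, the single bracket $P$ serves for all potentials. Item (3) says that it has the minimal coupling form of a particle with internal variables $k$; compare \cite{Sternberg}.

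\begin{proof}
(1) The bivector $\iota_{dH}W=X\wedge\Pi^\sharp dH$ is a transverse invariant of degree 1. It vanishes if $F=H$, and it vanishes by Lemma~\ref{L:vanish} in the observable case. So $\hW^\sharp dH$ is a multiple of $X$ where $u\neq0$. Its value on $f$ is $-cX_f(H)=c\dot f$, whence $\hW^\sharp dH=cX$.

Suppose the system is observable and $c=0$ on an open set. There $X\wedge\Pi=0$ by Lemma~\ref{L:vanish}, so $X\wedge\iota_{dN}\Pi=X(N)\Pi$. By \eqref{E:scale}, $\Pi/N$ is a transverse invariant of degree 1. It must vanish, which contradicts $\Pi^\sharp dF=NX$.

We prove (2) and (3) together, in three steps.

\emph{Step 1: freezing the energy.} Let $h=H(x_0)$ and $W_j=\delta^jW$, and let $c_j$ be the factor of $W_j$. In the ring of formal power series at $x_0$, put
\[
P=\sum_{j\geq0}\frac{(h-H)^j}{j!}\,\hW_j,\qquad \kappa=\sum_{j\geq0}\frac{(h-H)^j}{j!}\,c_j .
\]
The sums make sense because $h-H$ vanishes at $x_0$, and $\kappa(x_0)=c(x_0)\neq0$. By \eqref{E:delta}, $\iota_{dH}W_j=0$, so $\hW_j^\sharp dH=c_jX$ as in (1). This gives \eqref{E:P}.

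We have $X(h-H)=0$ and $X_f(h-H)=\dot f$. Summing \eqref{E:lift} over $j$ with the weights above therefore gives
\[
X\wedge\Lie_XP=0,\qquad X\wedge\Lie_{X_f}P+X_f\wedge\Lie_XP=0 .
\]
Equivalently, $Y\wedge\Lie_YP=0$ modulo $\varepsilon^2$ for $Y=X+\varepsilon X_f$.

\emph{Step 2: the Jacobi identity transversally to the flows.} Put $J=[P,P]$ and $\mathcal J=X\wedge J$. Apply \eqref{E:schouten} to $Y=X+\varepsilon X_f$. The coefficient of $\varepsilon$, and its second symbol, are
\begin{equation}\label{E:J}
\Lie_{X_f}\mathcal J+\Lie_X(X_f\wedge J)=0,\qquad X_\xi\wedge\iota_\xi\mathcal J=\xi(u)\,X_\xi\wedge J .
\end{equation}
Modulo $H-h$, the trivector $J$ differs from $[\hW,\hW]$ by a multiple of $\hW^\sharp dH\wedge\hW_1=c\,X\wedge\hW_1$. Also $X\wedge[\hW,\hW]=X\wedge[\Pi,\Pi]=0$ by \eqref{E:schouten}. So $H-h$ divides $\mathcal J$.

Suppose $\mathcal J\neq0$, and write $\mathcal J=(H-h)^n\mathcal J'$ with $n\geq1$ maximal. The ring of formal series is factorial, and each $u^i$ is either a unit or a prime not dividing $H-h$. By the second equation in \eqref{E:J} with $\xi=dq^i$, every $X_f\wedge J$ is divisible by $(H-h)^n$. By the first equation, so is $\Lie_{X_f}\mathcal J$. But
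\[
\Lie_{X_f}\mathcal J\equiv-n\dot f\,(H-h)^{n-1}\mathcal J'\mod (H-h)^n .
\]
Taking $f=q^1$ shows that $H-h$ divides $\mathcal J'$, a contradiction. Hence $\mathcal J=0$. Now \eqref{E:J} gives $X_\xi\wedge J=0$ for all $\xi$, and so $S\wedge J=0$ as well.

\emph{Step 3: the full Jacobi identity.} Over the field of fractions, the trivector $J$ is divisible by the $m+1$ independent vectors $S,\partial_{u^1},\dots,\partial_{u^m}$. So $J=0$ if $m\geq3$, and $J=\lambda\,S\wedge\partial_{u^1}\wedge\partial_{u^2}$ if $m=2$.

In both cases $J(dq^i,dq^j,\cdot)=0$, so the Hamiltonian fields $\kappa X_{q^i}$ commute. Since $m\geq2$, this forces $\kappa$ to be independent of $u$. In the coordinates of (3) we then have $\kappa X_{q^i}=-\partial_{p_i}$, which gives the brackets with $q^i$. For two coordinate functions $y,z$, the component $J(dq^i,dy,dz)$ is a fixed nonzero multiple of $\partial\{y,z\}/\partial p_i$. This finishes the proof if $m\geq3$.

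If $m=2$, only $\beta=\{p_1,p_2\}$ can depend on $p$, and its $p$-gradient is parallel to $u$. Since $T=\frac12\kappa^2g^{ij}p_ip_j+\frac12|k|^2$, the equations $\{p_i,T\}=\kappa S(p_i)$ take the form
\[
\kappa\beta u^2=A_1-p_1S(\kappa),\qquad -\kappa\beta u^1=A_2-p_2S(\kappa).
\]
Here $A_1$, $A_2$ and $S(\kappa)$ are polynomials in $p$ of degree at most two. As $u^1$ and $u^2$ are coprime linear forms in $p$, the series $\beta$ is a polynomial in $p$. The relation $\kappa\beta\,p_iu^i=p_2A_1-p_1A_2$ shows that its degree is at most one. Its gradient is thus independent of $p$ and parallel to $u$, and so it vanishes. Hence $\lambda=0$.
\end{proof}

Any Poisson structure satisfying \eqref{E:P} with $\kappa$ invertible has the form (3), by Step 3. The equation $\{k_a,T\}=\kappa S(k_a)$ then reads
\begin{equation}\label{E:kdot}
\dot k_a=\kappa^{-2}\{k_a,\kappa\}\,|u|^2+u^i\{k_a,p_i\}+\kappa^{-1}k_b\{k_a,k_b\}.
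\end{equation}
The first term vanishes if $\ell=1$ or if $\kappa$ depends only on $q$. Comparing with \eqref{E:B} and using analyticity, we obtain an obstruction that is easy to test.

\begin{corollary}\label{C:B}
Suppose an observable system with a generic potential has a closed form Hamiltonization on some open set. Then each $B_a$ is a multiple of $g$ at every point of $M$. If $\ell=1$, then $B=0$.
\end{corollary}

\section{Hamiltonizations come from gauge transformations}\label{S:main}

\subsection{From formal to global brackets}
The following standard lemma is also used in the Appendix. We write $u\cdot\partial=u^i\partial_{q^i}$.

\begin{lemma}\label{L:finite}
Let $E$ be a finite dimensional space of formal power series in $w-w_0$. There is an integer $d$ with the following property. For $E$-valued functions $U(q)$, each derivative of $U$ of order $d+1$ is a fixed linear function of the derivatives of order $d$ of $u\cdot\partial U$.
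\end{lemma}

\begin{proof}
Let $A(\xi)$ be the matrix of multiplication by $\xi(u)$, from $E$ to $\sum_iu^iE$. It is injective for every complex $\xi\neq0$. By the Nullstellensatz, its maximal minors generate an ideal containing all monomials of some degree $d+1$. By Cramer's rule, for $|I|=d+1$ there is a matrix $C_I(\xi)$, homogeneous of degree $d$, with $C_I(\xi)A(\xi)=\xi^I\,\mathrm{Id}$. Now replace $\xi$ by $\partial$.
\end{proof}

\begin{lemma}\label{L:extend}
Let $M$ be simply connected. Let $P$ be a linear Poisson structure whose coefficients are formal power series at $q_0\in M$. If $P^\sharp dT=\nu S$ and $P^\sharp df=\nu X_f$ for a series $\nu(q)$ with $\nu(q_0)\neq0$, then \eqref{G} holds.
\end{lemma}

\begin{proof}
Since $\Lie_{\nu S}P=0$, the trivector $\tau=S\wedge P$ satisfies $\Lie_S\tau=0$. It is a formal section of a vector bundle of finite rank over $M$, namely that of trivector fields homogeneous of degree 0 in $w$. In any chart the equation has the form $u\cdot\partial\tau=\mathcal A(q)\tau$, with $\mathcal A$ analytic. By Lemma~\ref{L:finite}, the $d$-jet $z$ of a solution satisfies an analytic linear system $\partial_iz=\mathcal A_i(q)z$. Integrating this system along rays shows that a formal solution converges, on a ball whose radius is locally uniform in its centre. So $\tau$ continues analytically along every path, and hence to all of $M$.

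The bundle map $P\mapsto S\wedge P$ is injective on linear bivectors. Indeed, write $P=\partial_{q^i}\wedge a^i+b$, with $a^i$ and $b$ vertical and $a^i$ independent of $w$. Then $S\wedge P=0$ gives $u^ia^j=u^ja^i$, so $a^i=0$, and then $u^ib=0$. Therefore $P$ and $\nu$ extend analytically to $M$, and the assumed identities persist. On the dense set where $\nu\neq0$ we have $P=\nu\Pi_{nh}^\Lambda$ for some $\Lambda$.

It remains to show that $\nu$ has no zeros. Let $s,t$ be orthonormal local vector fields on $M$. Let $\pi_s,\pi_t$ be the momenta of their lifts to the orthogonal complement of $\mathcal S$ in $D$. The $\Pi_{nh}^\Lambda$-bracket of $\pi_t$ with $\pi_s$ is the momentum of a section of $D$; call its projection to $M$ $r$. The Jacobi identity for $f,\pi_s,\pi_t$ gives $[\nu s,\nu t]=\nu^2r$. Taking the scalar product with $t$,
\[
s(\nu)=\nu\, g\big(r-[s,t],\,t\big).
\]
Since $\Lambda$ is alternating, $g(r,t)$ does not depend on $\Lambda$. So locally $d\nu=\nu\theta$, where the 1-form $\theta$ is smooth across any zeros of $\nu$. The zero set of $\nu$ is therefore open and closed, and hence empty. Changing the sign of $P$ if necessary, we have $\nu>0$.
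\end{proof}

\subsection{The main theorem}
By a \emph{nondegenerate equilibrium} we mean the state of rest over a nondegenerate critical point of $V$.

\begin{theorem}\label{T:main}
Let $M$ be simply connected and let $V$ be generic. Let $(\Pi,F,N)$ be a closed form Hamiltonization on $\U$. Then \eqref{G} holds in each of the following cases:
\begin{enumerate}
\item $F=H$, and $\U$ contains a nondegenerate equilibrium;
\item the system is observable, and $\U$ contains a nondegenerate equilibrium at which $\Pi\neq0$;
\item the system is observable and $\ell\leq1$.
\end{enumerate}
Moreover, if the system is observable and \eqref{G} holds, then where $X\neq0$ we have
\begin{equation}\label{E:unique}
\Pi=C\,\nu\Pi_{nh}^\Lambda+X\wedge Y
\end{equation}
for a first integral $C$ and a vector field $Y$.
\end{theorem}

\begin{proof}
\emph{Cases (1) and (2).} Let $x_0=(q_0,0)$ be the equilibrium. The Hessian of $H$ at $x_0$ is nondegenerate and $DX(x_0)$ has rank $2m\geq4$. In case (1), linearising $\Pi^\sharp dH=NX$ shows that $\Pi(x_0)\neq0$, as is assumed in case (2).

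Linearising $X\wedge(\Pi-\hW)=0$ shows that the bivector $(\Pi-\hW)(x_0)$ is divisible by every vector in the image of $DX(x_0)$. It is therefore zero, and $\hW(x_0)\neq0$. Linearising $\hW^\sharp dH=cX$ now gives $c(x_0)\neq0$.

Take $P$ from Theorem~\ref{T:coupling} and expand it as $P_{-2}+P_{-1}+\cdots$ by homogeneity in $w$. The term $P_{-2}$ is vertical, with coefficients independent of $w$. By \eqref{E:P} it annihilates $dT$, so it is zero. Hence $P_{-1}$ is a linear Poisson structure. It satisfies \eqref{E:P} with $\kappa$ replaced by $\nu(q)=\kappa(q,0)$, and Lemma~\ref{L:extend} applies.

\emph{Case (3).} Take $P$ from Theorem~\ref{T:coupling} at any point where $c\neq0$. We treat $\ell=1$; for $\ell=0$, omit $k$ throughout. Equation \eqref{E:kdot} reduces to $\dot k=u^i\{k,p_i\}$. Since $\dot k$ is a quadratic form in $(u,k)$, we have $\{k,p_i\}=-a_i(q)k$. The Jacobi identity for $k,p_i,p_j$ gives $\partial_ia_j=\partial_ja_i$. Write $a_i=\partial_i\alpha$. Then $\mu=e^{\alpha}k$ is a Casimir of $P$.

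Use $(q,p,\mu)$ as coordinates and put $\theta_i=\kappa^{-1}\partial_i\kappa$, the derivative being taken at constant $\mu$. The equation $\{p_i,T\}=\kappa S(p_i)$ becomes
\[
S(g_{ij}u^j)=\tfrac12(\partial_ig_{jl})u^ju^l+\theta(u)\,g_{ij}u^j-|u|^2\theta_i+\kappa\{p_i,p_j\}u^j+a_ik^2 .
\]
The left side is a quadratic form in $(u,\mu)$. Since $m\geq2$, the terms of degree two in $u$ determine $\theta$, which is therefore independent of $\mu$. So $\kappa$ is a series $\nu(q)$ times a series in $\mu$.

Dividing $P$ by this Casimir, we may assume that $\kappa=\nu(q)$. The terms of degree one in $u$ then show that $\{p_i,p_j\}$ is $\mu$ times a series in $q$. Thus $P$ is linear, and Lemma~\ref{L:extend} applies.

\emph{Proof of \eqref{E:unique}.} Apply \eqref{E:Z} to the function $\dot f$, at a point where $\dot f=0$ and $df\neq0$. This gives
\[
X(c)\,|df|^2=c\,[X,X_f](\dot f).
\]
The same equation holds for the factor $\nu$ of the transverse invariant $X\wedge\nu\Pi_{nh}^\Lambda$. So $C=c/\nu$ is a first integral. Then $X\wedge(\Pi-C\nu\Pi_{nh}^\Lambda)$ is a transverse invariant with factor zero, and it vanishes by Lemma~\ref{L:vanish}.
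\end{proof}

If $M$ is not simply connected, the proof gives \eqref{G} over its universal cover. If $M$ is compact and simply connected, Morse functions are open and dense and have critical points, so case (1) yields a dichotomy. \emph{Either one bracket Hamiltonizes the system for all invariant potentials, or the potentials admitting a global closed form Hamiltonization with $F=H$ form a meagre set.}

We now turn to the gauge momenta. A measure on $D^*/G$ is \emph{basic} if its density in the coordinates $(q,w)$ is a smooth positive function of $q$.

\begin{corollary}\label{C:momenta}
Let $M$ be simply connected and let $V$ be generic.
\begin{enumerate}
\item In each case of Theorem~\ref{T:main}, the field $\nu X$ is, locally over $M$, the reduction of an unconstrained mechanical system with an $\ell$-dimensional symmetry group. If $\ell=1$, the nonholonomic system has a nonzero invariant gauge momentum and a basic invariant measure.
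\item Let the system be observable, with $m=2$ and $\ell=1$. It has a closed form Hamiltonization on some open set if and only if it has a nonzero invariant gauge momentum and a basic invariant measure.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The linear Poisson structure $\nu\Pi_{nh}^\Lambda$ makes $D/G$ a transitive Lie algebroid. Over a small ball $O\subset M$, such an algebroid is isomorphic to the product $TO\times\mathfrak k$ for a Lie algebra $\mathfrak k$ \cite{Mackenzie}. So the phase space over $O$ is $T^*O\times\mathfrak k^*=T^*(O\times K)/K$, and $H$ is the sum of a kinetic and a potential energy on it.

If $\ell=1$, the coordinate $\mu$ on $\mathfrak k^*$ is a linear Casimir. Such a Casimir is locally unique up to a constant factor, so it extends to the simply connected $M$. It is annihilated by all $X_f$, so it is generated by a section of $\mathcal S$ and is a gauge momentum. The field $\nu X$ preserves the product of $d\mu$ with the Liouville measure of the leaves. Multiplying this measure by $\nu$ gives a basic measure preserved by $X$.

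(2) Necessity follows from (1). Sufficiency combines \cite{GM} with Chaplygin's argument (see also \cite{BM05}), as follows. Let $\mu=j(q)k$ be the gauge momentum. The equation $\dot\mu=0$ includes a linear ODE for $j$ along every curve, so $j$ has no zeros. By the main theorem of \cite{GM}, $\mu$ is a Casimir of some $\Pi_{nh}^\Lambda$.

With $p_i=g_{ij}u^j$, this bracket has $\{q^i,p_j\}=\delta^i_j$ and $\{p_1,p_2\}=b^i(q)p_i+b^0(q)\mu$. The divergence of $X$ with respect to $dq\,dp\,d\mu$ is $b^1u^2-b^2u^1$. So the density $1/\nu(q)$ is invariant exactly when $\partial_1\nu=-\nu b^2$ and $\partial_2\nu=\nu b^1$. These two equations are the Jacobi identity for $\nu\Pi_{nh}^\Lambda$.
\end{proof}

\subsection{Final observations}

\subsubsection{Which hypotheses are needed?}
None of the following hypotheses can be dropped from case (3) of Theorem~\ref{T:main}.
\begin{itemize}
\item \emph{Closed form.} By the flow box theorem, a smooth Hamiltonization exists near every point where $X\neq0$.
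\item \emph{Genericity.} For $V=0$, the Hojman bracket $\Pi=S\wedge w^\alpha\partial_{w^\alpha}$ is Poisson for every system, and $\Pi^\sharp dT=2T\,S$; compare \cite{BBM16}.
\item \emph{Observability.} For the product of any Chaplygin system with a free rotor, $X\wedge\partial_k$ is Poisson and generates $X$ with Hamiltonian $k$.
\item \emph{The bound $\ell\leq1$.} Section~\ref{S:sleighs} gives a counterexample with $\ell=2$.
\end{itemize}

\subsubsection{Future work}
The flow box argument does not apply at an equilibrium. We do not know whether case (1) remains true for all smooth brackets. Our theorems also say nothing about a prescribed nongeneric potential, such as gravity. Finally, it would be useful to remove the dimension assumption. The first obstacle is that $u$ would then range over a proper subbundle of $TM$, and Lemma~\ref{L:finite} would fail as stated.

\section{Rolling bodies}\label{S:rolling}

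Both families below have $m=2$ and $\ell=1$. Suppose $B\neq0$ at some point. Then $\dot k\not\equiv0$, so the system is observable. By Corollary~\ref{C:B}, for a generic potential it has \emph{no closed form Hamiltonization on any open set, with any Hamiltonian and any time change}.

\subsection{A homogeneous ball on a surface}
Here $G=SO(3)$, and $M$ is the surface traced by the centre of the ball. Let $n$ be its unit normal, $R$ the radius of the ball and $\omega$ the angular velocity. The momentum $k$ is a constant multiple of $(\omega,n)$, and the tangential part of $\omega$ is $n\times u/R$. The reaction force has no torque about $n$, so
\[
\frac{d}{dt}(\omega,n)=\frac1R\big(n\times u,\;dn(u)\big).
\]
This quadratic form vanishes only at umbilic points. So the conclusion above holds for every analytic surface that is not part of a plane or a sphere.

\subsection{A convex body on a plane}
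Let the body have an analytic surface of positive curvature. Here $G=SE(2)$, and $M$ is the sphere of the vertical unit vector $\gamma$ in the body frame. Let $\Omega$ be the angular velocity, $m_0$ the mass, $\rho(\gamma)$ the vector from the contact point to the centre of mass, and $L$ the angular momentum about the contact point. The momentum $k$ is $(L,\gamma)$ times a positive function of $\gamma$. The equations of motion (compare \cite[Section 7]{GM}) give
\[
u=\dot\gamma=\gamma\times\Omega,\qquad \frac{d}{dt}(L,\gamma)=m_0\big(\dot\rho\times(\Omega\times\rho),\,\gamma\big).
\]
At a point where $\rho=z\gamma$, the last expression equals $-m_0z\,(d\rho(u),\,u\times\gamma)$. It vanishes identically only if the point is umbilic. So the conclusion above holds whenever the normal at some non-umbilic point passes through the centre of mass. This includes all rattlebacks, and all non-spherical ellipsoids whose centre of mass is the geometric centre.

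In contrast, the Chaplygin sphere has the gauge momentum $(L,\gamma)$ and a basic invariant measure. The proof of Corollary~\ref{C:momenta} then produces the bracket of \cite{BM01}.

\section{Coupled Chaplygin sleighs}\label{S:sleighs}

Take $m+1$ identical Chaplygin sleighs, each with its centre of mass on the line of the blade but away from the contact point. Constrain them to have the same forward speed. Let the potential depend on the headings of the first $m$ sleighs, so that $G=\R^{2m}\times SE(2)$, $M$ is an $m$-torus and $\ell=2$. Let $k$ be the common speed and $s$ the angular velocity of the last sleigh. After rescaling the variables and choosing units, the reduced equations are
\[
\dot q=u,\qquad \dot u=-ku-\nabla V,\qquad \dot s=-ks,\qquad \dot k=|u|^2+s^2 ,
\]
with $H=\frac12(|u|^2+s^2+k^2)+V$.

The system is observable, because the acceleration determines $k$ and $\dot k$ determines $s^2$. No nonzero function $a(q)k+b(q)s$ is conserved, so there are no invariant gauge momenta. By \eqref{E:kdot}, condition \eqref{G} forces $B=0$, so it fails even locally.

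Nevertheless, on the invariant set $s\neq0$ put $r=1/s$ and $p=u/s$. Then
\[
H=\frac{|p|^2+1}{2r^2}+\frac{k^2}{2}+V(q),
\]
and the vector field $sX$ is
\[
q'=\frac{p}{r^2},\qquad p'=-\nabla V,\qquad r'=k,\qquad k'=\frac{|p|^2+1}{r^3}.
\]
These are Hamilton's equations for the canonical pairs $(q,p)$ and $(r,k)$. The Hamiltonian is that of Nos\'e's thermostat \cite{Nose}, with the logarithmic potential in $r$ replaced by $1/(2r^2)$.

We thus have a rational Hamiltonization for every potential. It is of the form in Theorem~\ref{T:coupling}, with $\kappa=s$, and it is singular at the states of rest. For generic $V$, Theorem~\ref{T:main} shows that no closed form Hamiltonization with $F=H$ is regular at a nondegenerate equilibrium.

\appendix
\section{Proof of Lemma~\ref{L:symbol}}

The idea is to vary the potential by applying a derivation of the field $\R$ to all Taylor coefficients.

By continuity it suffices to treat a point $x_0=(q_0,w_0)$ with rational coordinates and $u_0\neq0$, near which the components of $\tau$ belong to a list $y$ satisfying \eqref{E:chain}. Indeed, since $m\geq2$, the corresponding pairs $(x_0,\xi)$ are dense among all pairs with $\xi\neq0$ and $\xi(u)=0$. Translate the chart so that $q_0=0$, and fix $\xi\neq0$ with $\xi(u_0)=0$.

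Replace all functions by their Taylor series in $\mathcal R=\R[[q,w-w_0]]$, and let $\m$ be the ideal generated by the $q^i$. The \emph{initial form} of a nonzero series or tensor is its homogeneous part of lowest degree in $q$.

\subsection{Varying the potential}
Extend the Taylor coefficients of $V$ of positive order to a transcendence basis of $\R$ over $\mathbb F(q_0)$. For $n\geq2$ let $f_n=(\xi\cdot q)^n/n!$. There is a unique derivation $\Delta_n$ of $\R$ over $\mathbb F(q_0)$ that sends each of these coefficients of $V$ to the corresponding coefficient of $f_n$, and sends the other basis elements to zero.

Let $\Delta_n$ act on $\mathcal R$ coefficientwise. It is a derivation of $\mathcal R$ commuting with all partial derivatives. Since $w_0$ is rational, $\Delta_nX=X_{f_n}$. Applying $\Delta_n$ to $\Lie_X\tau=0$ gives $\Lie_{X_{f_n}}\tau=-\Lie_X\Delta_n\tau$. Therefore
\begin{equation}\label{E:U}
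\mathcal Df_n=\Lie_XU_n,\qquad U_n=\mathcal Qf_n-\Delta_n\tau .
\end{equation}

Applying $\Delta_n$ to \eqref{E:chain} shows that $z=\Delta_ny$ solves the linear system $\partial z/\partial w^\alpha=DR_\alpha(y)\,z$. Solving recursively in powers of $w-w_0$ gives
\begin{equation}\label{E:Phi}
\Delta_ny=\Phi\cdot(\Delta_ny)|_{w=w_0},
\end{equation}
where $\Phi$ is a matrix over $\mathcal R$ that does not depend on $n$. Hence the components of all the $U_n$ lie in one finitely generated $\R[[q]]$-submodule $\mathcal N\subset\mathcal R$. It is generated by the entries of $\Phi$ and the coefficients of $\mathcal Q$.

\subsection{Initial forms}
We claim that there is a finite dimensional space $E\subset\R[[w-w_0]]$ such that the initial form of every nonzero element of $\mathcal N$ is an $E$-valued polynomial in $q$.

Write each $a\in\mathcal N$ as $\sum_\beta a_\beta(q)(w-w_0)^\beta$. The maps $a\mapsto a_\beta$ lie in the Noetherian module $\mathrm{Hom}(\mathcal N,\R[[q]])$. So finitely many of them, with indices $\gamma$, generate all the others. Thus there are fixed series $\Psi_\gamma\in\mathcal R$ with
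\[
a=\sum_\gamma a_\gamma(q)\,\Psi_\gamma\qquad\text{for all }a\in\mathcal N .
\]
If $a\in\m^j$, then each $a_\gamma\in\m^j$. The span $E$ of the $\Psi_\gamma|_{q=0}$ therefore has the required property.

Let $d$ be the integer given by Lemma~\ref{L:finite} for $E$. Then
\begin{equation}\label{E:inj}
u\cdot\partial\ \text{ is injective on homogeneous $E$-valued polynomials of degree greater than $d$.}
\end{equation}

\subsection{The symbol}
The finitely many numbers $\partial_q^Iy_j(x_0)$ with $|I|\le d$ are algebraic over the field generated by $\mathbb F(q_0)$ and finitely many basis elements. So $\Delta_n$ kills them for all large $n$. Fix such an $n$, with $n>d+r+1$. By \eqref{E:Phi}, $\Delta_n\tau\in\m^{d+1}$. Also $\mathcal Qf_n\in\m^{n-1}$. Hence $U_n\in\m^{d+1}$.

In components, $\Lie_X$ is the sum of $u\cdot\partial$ and an operator preserving every $\m^j$. If $U_n$ has an initial form of degree $j$, then by \eqref{E:inj} the initial form of $\Lie_XU_n$ has degree $j-1$. Since $\mathcal Df_n\in\m^{n-r}$, equation \eqref{E:U} gives $U_n\in\m^{n-r+1}$.

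Let $U'$ be the part of $U_n$ of degree $n-r+1$ in $q$, which may be zero. Its components are $E$-valued, and the terms of degree $n-r$ in \eqref{E:U} read
\begin{equation}\label{E:last}
u\cdot\partial U'=\frac{(\xi\cdot q)^{n-r}}{(n-r)!}\;\sigma\big((0,w),\xi\big).
\end{equation}
The operator $u_0\cdot\partial$ kills the right side, because $\xi(u_0)=0$. So $u\cdot\partial$ kills $u_0\cdot\partial U'$, which is $E$-valued and homogeneous of degree $n-r>d$. By \eqref{E:inj}, $u_0\cdot\partial U'=0$. Setting $w=w_0$ in \eqref{E:last} now gives $\sigma(x_0,\xi)=0$. \qed

\end{document}
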